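\documentclass[authoryear]{elsarticle}
\usepackage[margin=1in,footskip=0.25in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amsfonts,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\hfill \small\emph{December 2026}}%
 \let\@evenfoot\@oddfoot}
\makeatother

\begin{document}

\begin{frontmatter}

\title{A Short Consistency Proof for Smoothness Estimation of Whittle--Mat\'ern Processes}
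\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smoothness parameter of a Mat\'ern model is commonly fitted by maximizing a Gaussian likelihood.
Korte-Stapff, Karvonen and Moulines proved that this estimator is consistent for Gaussian and non-Gaussian Whittle--Mat\'ern processes observed at quasi-uniform points of a closed Riemannian manifold.
We give a short proof of their theorem in which a dimension count for a pair of covariance matrices takes the place of scattered data approximation and sample path regularity.
The argument also proves more.
Convergence is almost sure over the whole range of smoothness as soon as the coefficients of the process have finite variance, and the points need only be polynomially separated.
For Gaussian processes, every sequence of distinct points will do.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Mat\'ern kernels are a standard covariance model for spatial data.
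By a result of \citet{whittle}, they are the covariances of the stationary solutions on $\R^d$ of
\begin{align*}
  (\tau - \Delta)^{s/2} u = \sigma \mathcal{W},
\end{align*}
where $\mathcal{W}$ is white noise, $\tau, \sigma > 0$ and $s > d/2$.
The same equation, with $\Delta$ the Laplace--Beltrami operator, defines Whittle--Mat\'ern processes on a Riemannian manifold \citep{lindgren}.
The exponent $s$ determines the regularity of the process and with it the accuracy of kriging \citep{stein}, so one would like to learn it from observations in a fixed domain.

Consistent estimators built from quadratic variations were given by \citet{loh2015} and \citet{loh2021}.
For maximum likelihood, consistency on regular grids is due to \citet{chen} and \citet{petit} for periodic models and to \citet{simas} for stationary Gaussian fields on a cube; the last two papers also obtain limit distributions.
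For quasi-uniform points, \citet{karvonen} studied smoothness estimates of deterministic functions, and \citet{karvonenbachoc} found the growth rate of the expected scale estimate in a model that is too smooth.

The subject of this paper is the main result of \citet[Theorem~4.8 and Corollary~4.10]{kkm}.
Let $\{(\lambda_k, e_k)\}$ be the eigenpairs of $-\Delta$ on a closed manifold of dimension $d$, and suppose that
\begin{align*}
  u(x) = \sigma \sum_{k=1}^\infty (\tau_0 + \lambda_k)^{-s_0/2} \xi_k e_k(x),
\end{align*}
with i.i.d.\ coefficients $\xi_k$ of mean zero and variance one, is observed along a quasi-uniform sequence of points.
Let $\hat{s}_n$ maximize the Gaussian likelihood over a family of Sobolev kernels with monotone norms.
They showed that $\hat{s}_n \to s_0$ in probability if $s_0 > d$, and almost surely if $s_0 > d/2$ and the $\xi_k$ are Gaussian.

Theirs is the only proof we know at this level of generality.
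It regards a sample path as a function to be interpolated.
This calls for Sobolev regularity of the paths, a trace and extension theorem, sampling inequalities on manifolds \citep{fuselier}, band-limited interpolation and the escape theorem \citep{narcowich}, and matching upper and lower bounds on conditional variances.
The Gaussian case with $s_0 \leq d$ needs, in addition, H\"older regularity of the paths and an interpolation error estimate for H\"older functions.
We use none of these.
Our contributions are the following:
\begin{enumerate}
  \item \textsc{Theorem}~\ref{thm:main}: A single short argument proves both of their statements.
  It gives almost sure convergence for all $s_0 > d/2$ without Gaussianity, and it replaces quasi-uniformity by a polynomial lower bound on the distances between the points.
  \item \textsc{Corollary}~\ref{cor:gaussian}: For Gaussian processes, a few more lines remove every condition on the points except that they be distinct.
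  This confirms, in the Gaussian case, an expectation stated in the introduction of \citet{kkm}.
\end{enumerate}
In informal terms, the two results read as follows.

\begin{theorem*}
  Let $s_0 > d/2$ and let $\hat{s}_n$ maximize the Gaussian likelihood of $u(x_1), \dots, u(x_n)$ over a bounded interval that contains $s_0$.
  Then $\hat{s}_n \to s_0$ almost surely in each of two cases:
  \begin{enumerate}
    \item The distances between $x_1, \dots, x_n$ are bounded below by a constant times a power of $n$.
    \item The points are distinct and the $\xi_k$ are Gaussian.
  \end{enumerate}
\end{theorem*}

The idea is to compare two covariance matrices with each other instead of estimating either one sharply.
Any $j$-dimensional space of linear combinations of the observations contains a non-zero combination that annihilates $e_1, \dots, e_{j-1}$.
Raising the smoothness by $\delta$ multiplies the variance of that combination by at most $(\tau_0 + \lambda_j)^{-\delta}$, wherever the points lie.
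This observation, Lemma~\ref{lem:key}, controls both the determinant and the quadratic form in the likelihood.

The tools themselves are classical.
Lemma~\ref{lem:key} is an instance of the Courant--Fischer principle \citep[Chapter~4]{horn}, and simultaneous diagonalization of covariance matrices is familiar in fixed-domain asymptotics \citep[e.g.,][]{wangloh}.
The nearest matrix result we know is that of \citet{wenzel}, who bound the extreme relative eigenvalues of two Sobolev kernel matrices in terms of the separation of the points.
From \citet{karvonen} and \citet{kkm} we keep the outer plan: the determinant rules out small $s$, the quadratic form rules out large $s$, and norm monotonicity makes both steps uniform in $s$.

Section~\ref{sec:background} collects the background on Sobolev spaces and kernels, and Section~\ref{sec:process} defines the process.
Section~\ref{sec:mle} contains the results and their proofs, apart from two short computations given in the Appendix.
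Section~\ref{sec:dirichlet} carries the results over to bounded Euclidean domains.

Throughout, $c$ and $C$ are positive constants that do not depend on $n$ and may change between occurrences, and $a_n \lesssim b_n$ means $a_n \leq C b_n$.
For symmetric matrices, $A \preceq B$ means that $B - A$ is positive semi-definite.
For positive definite matrices this implies $\det A \leq \det B$ and $B^{-1} \preceq A^{-1}$.

\section{Setting and Background}\label{sec:background}

Let $\M$ be a connected closed Riemannian manifold of dimension $d$ with geodesic distance $d_\M$.
Let $\{e_k\}$ be an orthonormal basis of $L_2(\M)$ formed by smooth eigenfunctions of $-\Delta$, with eigenvalues $0 = \lambda_1 \leq \lambda_2 \leq \cdots$.
Fix $\tau_0 > 0$ and put $w_k = \tau_0 + \lambda_k$.
Weyl's law \citep[Chapter~I]{chavel} gives
\begin{align}\label{eq:weyl}
  w_k \geq c k^{2/d} \quad \text{ for all } \quad k \geq 1.
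\end{align}
We fix a sequence $\{x_i\}$ of pairwise distinct points in $\M$ and write $\mb{x} = (x_1, \dots, x_n)$.
For a function $f$ and a kernel $K$, the vector $f(\mb{x})$ has entries $f(x_i)$ and the matrix $K(\mb{x})$ has entries $K(x_i, x_j)$.

\subsection{Function Spaces}

The Sobolev space $H^s$ consists of those $f \in L_2(\M)$ for which $\lVert f \rVert_{H^s}^2 = \sum_k w_k^s \langle f, e_k \rangle_{L_2}^2$ is finite.
A different $\tau_0$ gives an equivalent norm.
For $s > d/2$, the Sobolev embedding theorem states that $H^s$ embeds continuously in $C(\M)$ \citep[Chapter~4]{taylor}.
Hence $H^s$ is a reproducing kernel Hilbert space (RKHS) with a bounded kernel.
Expanding this kernel in the orthonormal basis $\{w_k^{-s/2} e_k\}$ of $H^s$ gives $G_s(x,y) = \sum_k w_k^{-s} e_k(x) e_k(y)$, so that
\begin{align}\label{eq:form}
  \mb{a}^\top G_s(\mb{x}) \mb{a} = \sum_{k=1}^\infty w_k^{-s} \big( \mb{a}^\top e_k(\mb{x}) \big)^2 \quad \text{ for all } \quad \mb{a} \in \R^n.
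\end{align}
For any kernel $K$ with RKHS $\mathcal{H}$, the functional $f \mapsto \mb{a}^\top f(\mb{x})$ is represented by $\sum_i a_i K(\cdot, x_i)$, and therefore
\begin{align}\label{eq:dual}
  \mb{a}^\top K(\mb{x}) \mb{a} = \sup_{\lVert f \rVert_{\mathcal{H}} \leq 1} \big( \mb{a}^\top f(\mb{x}) \big)^2 .
\end{align}
In particular $G_s(\mb{x})$ is positive definite, because a smooth function can take any values at $x_1, \dots, x_n$.

\subsection{Kernels}

The likelihood will be built from kernels $\{K_s\}_{s > d/2}$ with RKHS norms $\lVert \cdot \rVert_s$.
We make the same two assumptions as \citet{kkm}:
\begin{enumerate}[label=(K\arabic*)]
  \item For each $s$, the RKHS of $K_s$ is $H^s$, and $\lVert \cdot \rVert_s$ is equivalent to $\lVert \cdot \rVert_{H^s}$. \label{K1}
  \item There is a constant $C$ such that $\lVert f \rVert_s \leq C \lVert f \rVert_{s'}$ for all $s \leq s'$ and $f \in H^{s'}$. \label{K2}
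\end{enumerate}
For fixed $t > d/2$ they give $\lVert f \rVert_s \lesssim \lVert f \rVert_{H^t}$ uniformly in $s \leq t$, and $\lVert f \rVert_{H^t} \lesssim \lVert f \rVert_s$ uniformly in $s \geq t$.
By~\eqref{eq:dual} there is then a constant $C_t$, independent of $s$ and $\mb{x}$, such that
\begin{align}\label{eq:sandwich}
  K_s(\mb{x}) \succeq C_t^{-1} G_t(\mb{x}) \:\: \text{ if } s \leq t \quad \text{ and } \quad K_s(\mb{x}) \preceq C_t \, G_t(\mb{x}) \:\: \text{ if } s \geq t.
\end{align}
Nothing else about the kernels $K_s$ will be used.

\section{Whittle--Mat\'ern Processes}\label{sec:process}

Let $s_0 > d/2$ and $\sigma > 0$, and let $\{\xi_k\}$ be i.i.d.\ with $\E(\xi_k) = 0$ and $\E(\xi_k^2) = 1$.
The observed process is
\begin{align}\label{eq:model}
  u(x) = \sigma \sum_{k=1}^\infty w_k^{-s_0/2} \xi_k e_k(x),
\end{align}
where $\sigma$ absorbs any normalizing constant.
For each $x$, the terms are independent and their variances sum to $\sigma^2 G_{s_0}(x,x) < \infty$, so the series converges in mean square and almost surely.
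Only countably many points are observed, so it does not matter which version of $u$ is taken.
For $\mb{a} \in \R^n$ we have
\begin{align}\label{eq:linear}
  \mb{a}^\top u(\mb{x}) = \sigma \sum_{k=1}^\infty w_k^{-s_0/2} \big( \mb{a}^\top e_k(\mb{x}) \big) \xi_k \quad \text{ and } \quad \E \big[ (\mb{a}^\top u(\mb{x}))^2 \big] = \sigma^2 \mb{a}^\top G_{s_0}(\mb{x}) \mb{a}.
\end{align}

\section{Gaussian Maximum Likelihood Estimation}\label{sec:mle}

Whatever the law of the $\xi_k$, we estimate $s_0$ by maximizing the Gaussian log-likelihood
\begin{align}\label{eq:loglik}
  \ell(s; u(\mb{x})) = -\frac{n}{2} \log(2\pi) - \frac{1}{2} L_n(s), \quad \text{ where } \quad L_n(s) = \log \det K_s(\mb{x}) + u(\mb{x})^\top K_s(\mb{x})^{-1} u(\mb{x}).
\end{align}
Our condition on the points involves only the separation radius $q_{\mb{x}} = \frac{1}{2} \min_{1 \leq i < j \leq n} d_\M(x_i, x_j)$.

\begin{definition}\label{def:separated}
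  The sequence $\{x_i\}$ is \emph{polynomially separated} if there are $c, \kappa > 0$ such that $q_{\mb{x}} \geq c n^{-\kappa}$ for all $n \geq 2$.
\end{definition}

A sequence is quasi-uniform when both its separation radius and its fill distance are of exact order $n^{-1/d}$.
Such a sequence is polynomially separated with $\kappa = 1/d$.
Independent draws from a bounded density are almost surely polynomially separated as well, since a union bound over pairs gives $\P(q_{\mb{x}} < n^{-4/d}) \lesssim n^{-2}$.

In view of~\eqref{eq:sandwich}, the quantities to be estimated are
\begin{align}
  D_n(r,t) &= \log \det G_r(\mb{x}) - \log \det G_t(\mb{x}), \nonumber \\
  Q_n(s) &= u(\mb{x})^\top G_s(\mb{x})^{-1} u(\mb{x}) = \max_{\mb{a} \neq \mb{0}} \frac{(\mb{a}^\top u(\mb{x}))^2}{\mb{a}^\top G_s(\mb{x}) \mb{a}}. \label{eq:Q}
\end{align}
The last equality is the Cauchy--Schwarz inequality.
Appending a zero to $\mb{a}$ shows that $Q_n(s)$ is non-decreasing in $n$.

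\subsection{Determinant and Quadratic Form Bounds}

All but one of the bounds we need come from the following lemma.

\begin{lemma}\label{lem:key}
  Let $d/2 < r \leq t$.
  There are an invertible matrix $A$ with columns $\mb{a}_1, \dots, \mb{a}_n$ and numbers $\mu_1 \geq \dots \geq \mu_n > 0$ such that
  \begin{align*}
    A^\top G_r(\mb{x}) A = I, \quad A^\top G_t(\mb{x}) A = \diag(\mu_1, \dots, \mu_n) \quad \text{ and } \quad \mu_j \leq w_j^{-(t-r)} \leq C j^{-2(t-r)/d},
  \end{align*}
  where $C$ does not depend on $j$, $n$ or the points.
\end{lemma}

\begin{proof}
  Take $A = G_r(\mb{x})^{-1/2} U$, where the orthogonal matrix $U$ diagonalizes $G_r(\mb{x})^{-1/2} G_t(\mb{x}) G_r(\mb{x})^{-1/2}$ with the eigenvalues in decreasing order.
  The span of $\mb{a}_1, \dots, \mb{a}_j$ has dimension $j$, so it contains some $\mb{a} \neq \mb{0}$ with $\mb{a}^\top e_k(\mb{x}) = 0$ for all $k < j$.
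  By~\eqref{eq:form},
  \begin{align*}
    \mu_j \, \mb{a}^\top G_r(\mb{x}) \mb{a} \leq \mb{a}^\top G_t(\mb{x}) \mb{a} = \sum_{k \geq j} w_k^{-t} \big( \mb{a}^\top e_k(\mb{x}) \big)^2 \leq w_j^{-(t-r)} \, \mb{a}^\top G_r(\mb{x}) \mb{a}.
  \end{align*}
  Divide by $\mb{a}^\top G_r(\mb{x}) \mb{a}$ and apply~\eqref{eq:weyl}.
\end{proof}

The $\mb{a}_j$ and $\mu_j$ depend on $n$ and the points, but they are not random.
In terms of them,
\begin{align}\label{eq:diagonal}
  D_n(r,t) = \sum_{j=1}^n \log \frac{1}{\mu_j}, \quad Q_n(r) = \sum_{j=1}^n \big( \mb{a}_j^\top u(\mb{x}) \big)^2 \quad \text{ and } \quad Q_n(t) = \sum_{j=1}^n \frac{( \mb{a}_j^\top u(\mb{x}) )^2}{\mu_j}.
\end{align}

\begin{proposition}\label{prop:det}
  Let $d/2 < r \leq t$ and $n \geq 2$.
  \begin{enumerate}[label=(\roman*)]
    \item For any points, $D_n(r,t) \geq \frac{2(t-r)}{d} \log (n!) - Cn$. \label{det:lower}
    \item For polynomially separated points, $D_n(r,t) \lesssim n \log n$. \label{det:upper}
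  \end{enumerate}
\end{proposition}

Part~\ref{det:lower} is Lemma~\ref{lem:key} inserted in~\eqref{eq:diagonal}.
For part~\ref{det:upper}, any polynomial lower bound on the eigenvalues of $G_t(\mb{x})$ is enough, and the Appendix obtains one from a bump function.
The Appendix also proves the next lemma, by Chebyshev's inequality.
Put $\gamma = \E ( \min\{\xi_1^2, 1\} ) > 0$.

\begin{lemma}\label{lem:smallball}
  Let $Z_j = \sum_{k} b_{jk} \xi_k$ for $1 \leq j \leq m$, where the $m$ sequences $(b_{jk})_{k \geq 1}$ are orthonormal in $\ell_2$.
  Then
  \begin{align*}
    \P \bigg( \sum_{j=1}^m Z_j^2 \leq \frac{\gamma m}{2} \bigg) \leq \frac{8}{\gamma^2 m}.
  \end{align*}
\end{lemma}

We turn to the quadratic form.
No condition on the points is needed here.

\begin{proposition}\label{prop:quad}
  Let $s > d/2$ be such that $\beta = 1 + 2(s - s_0)/d$ is positive.
  \begin{enumerate}[label=(\roman*)]
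    \item If $s \leq s_0$ and $\epsilon > 0$, then $Q_n(s) = o(n^{\beta + \epsilon})$ almost surely. \label{quad:upper}
    \item If $s \geq s_0$, then almost surely $Q_n(s) \geq c n^\beta$ for all large $n$. \label{quad:lower}
  \end{enumerate}
\end{proposition}

\begin{proof}
  Since $Q_n(s)$ is non-decreasing in $n$, it suffices to prove both claims along $n = 2, 4, 8, \ldots$.

  For~\ref{quad:upper}, apply Lemma~\ref{lem:key} with $(r,t) = (s, s_0)$.
  By~\eqref{eq:diagonal} and~\eqref{eq:linear},
  \begin{align*}
    \E (Q_n(s)) = \sigma^2 \sum_{j=1}^n \mu_j \lesssim \sum_{j=1}^n j^{\beta - 1} \lesssim n^\beta.
  \end{align*}
  The sum of $n^{-\beta - \epsilon} Q_n(s)$ over the powers of two thus has finite mean, so its terms tend to zero almost surely.

  For~\ref{quad:lower}, apply Lemma~\ref{lem:key} with $(r,t) = (s_0, s)$ and put $Z_j = \mb{a}_j^\top u(\mb{x}) / \sigma$.
  By~\eqref{eq:diagonal},
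  \begin{align*}
    Q_n(s) = \sigma^2 \sum_{j=1}^n \frac{Z_j^2}{\mu_j} \geq c n^{\beta - 1} \sum_{j > n/2} Z_j^2 .
  \end{align*}
  By~\eqref{eq:linear}, each $Z_j$ is a series in the $\xi_k$, and the coefficient sequences have Gram matrix $A^\top G_{s_0}(\mb{x}) A = I$.
  Lemma~\ref{lem:smallball} shows that the last sum exceeds $\gamma n / 4$ except with probability at most $16/(\gamma^2 n)$.
  These probabilities are summable over the powers of two, and the Borel--Cantelli lemma gives the claim.
\end{proof}

\subsection{Consistency of the Smoothness Estimator}

\begin{theorem}\label{thm:main}
  Let $u$ be given by~\eqref{eq:model} with $s_0 > d/2$, let $\{K_s\}_{s > d/2}$ satisfy~\ref{K1} and~\ref{K2}, and let $\{x_i\}$ be polynomially separated.
  Let $J \subset (d/2, \infty)$ be a bounded interval that contains $s_0$.
  If $\hat{s}_n$ maximizes the log-likelihood~\eqref{eq:loglik} over $J$, then
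  \begin{align*}
    \hat{s}_n \to s_0 \quad \text{ almost surely}.
  \end{align*}
\end{theorem}

A model that is too rough loses an amount of order $n \log n$ in the log-determinant and gains at most $O(n)$ in the quadratic form.
A model that is too smooth gains at most $O(n \log n)$ in the log-determinant and loses a higher power of $n$ in the quadratic form.
We compare rough models with $s_0 - \delta$ rather than with $s_0$.
The mean of the quadratic form is sublinear there, which is why two moments suffice for almost sure convergence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $S = \sup J$.
  Fix $\delta > 0$ so small that $s_0 - 2\delta > d/2$ and $\alpha = 2\delta/d < 1$.
  By Proposition~\ref{prop:quad}, almost surely
  \begin{align}\label{eq:event}
    Q_n(s_0 - \delta) \leq n, \quad Q_n(s_0) \leq n^{1 + \alpha/2} \quad \text{ and } \quad Q_n(s_0 + \delta) \geq c n^{1 + \alpha}
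  \end{align}
  for all large $n$.
  We work on this event.
  The constants below do not depend on $s$.

  Suppose that $s \in J$ and $s \leq s_0 - 2\delta$.
  Then $s_0 - \delta \in J$.
  Dropping the quadratic form from $L_n(s)$ and using~\eqref{eq:sandwich}, Proposition~\ref{prop:det}\ref{det:lower} and~\eqref{eq:event}, we get
  \begin{align*}
    L_n(s) - L_n(s_0 - \delta) \geq D_n(s_0 - 2\delta, s_0 - \delta) - C Q_n(s_0 - \delta) - Cn \geq \alpha \log(n!) - Cn \to \infty.
  \end{align*}

  Suppose next that $s_0 + \delta \leq s \leq S$.
  By~\eqref{eq:sandwich} we have $c \, G_S(\mb{x}) \preceq K_s(\mb{x}) \preceq C G_{s_0 + \delta}(\mb{x})$, and so
  \begin{align}\label{eq:over}
    L_n(s) - L_n(s_0) \geq c \, Q_n(s_0 + \delta) - D_n(s_0, S) - C Q_n(s_0) - Cn.
  \end{align}
  Proposition~\ref{prop:det}\ref{det:upper} and~\eqref{eq:event} give
  \begin{align}\label{eq:negligible}
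    D_n(s_0, S) = o \big( Q_n(s_0 + \delta) \big).
  \end{align}
  By~\eqref{eq:event}, the last two terms of~\eqref{eq:over} are also $o(Q_n(s_0 + \delta))$, so the right-hand side of~\eqref{eq:over} tends to infinity.

  For all large $n$, every minimizer of $L_n$ over $J$ therefore lies in $(s_0 - 2\delta, s_0 + \delta)$.
  Letting $\delta \to 0$ along a sequence finishes the proof.
\end{proof}

Taking $J = (d/2, S_{\max}]$ or $J = (d/2, S_{\max})$ and quasi-uniform points gives Theorem~4.8 and Corollary~4.10 of \citet{kkm}.
The open interval with $S_{\max} = s_0$ is covered too: only the first case of the proof then occurs, and that case does not need $s_0$ itself to lie in $J$.

\subsection{The Gaussian Case}

This subsection is not needed for the results of \citet{kkm}.
It shows that for Gaussian data the points may cluster arbitrarily fast, because a very small $\mu_n$ inflates the quadratic form far more than it lowers the log-determinant.

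\begin{corollary}\label{cor:gaussian}
  If the $\xi_k$ are Gaussian, then Theorem~\ref{thm:main} holds for every sequence of pairwise distinct points.
\end{corollary}

\begin{proof}
  Separation was used only to obtain~\eqref{eq:negligible}, where $s_0 + \delta \leq S$.
  Apply Lemma~\ref{lem:key} with $(r,t) = (s_0, S)$ and put $\theta = \delta/(S - s_0) \in (0,1]$.
  H\"older's inequality in~\eqref{eq:form} gives
  \begin{align*}
    \mb{a}_n^\top G_{s_0 + \delta}(\mb{x}) \mb{a}_n \leq \big( \mb{a}_n^\top G_{s_0}(\mb{x}) \mb{a}_n \big)^{1 - \theta} \big( \mb{a}_n^\top G_{S}(\mb{x}) \mb{a}_n \big)^{\theta} = \mu_n^\theta.
  \end{align*}
  The variable $\mb{a}_n^\top u(\mb{x})$ is $\mathcal{N}(0, \sigma^2)$, so its modulus is below $n^{-2}$ with probability $O(n^{-2})$.
  By the Borel--Cantelli lemma and~\eqref{eq:Q}, almost surely $Q_n(s_0 + \delta) \geq n^{-4} \mu_n^{-\theta}$ for all large $n$.
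  Hence
  \begin{align*}
    -Cn \leq D_n(s_0, S) \leq n \log \frac{1}{\mu_n} \leq \frac{n}{\theta} \log \big( n^4 Q_n(s_0 + \delta) \big).
  \end{align*}
  Since $n \lesssim Q_n(s_0 + \delta)^{1/(1+\alpha)}$ by~\eqref{eq:event}, this proves~\eqref{eq:negligible}.
\end{proof}

In particular, the points need not be dense in any open subset of $\M$.
The proof uses that a single linear combination of the observations is rarely close to zero.
We do not address whether separation can be dropped for every law of the $\xi_k$.

\section{Extension to the Dirichlet Laplacian}\label{sec:dirichlet}

The manifold entered only through Weyl's law, the boundedness of $G_s$, and the existence of bump functions.
Let now $M \subset \R^d$ be open and bounded, let $\{(\lambda_k, e_k)\}$ be the eigenpairs of the Dirichlet Laplacian on $M$, and define $H^s$, $G_s$ and $u$ by the same formulas.
In Definition~\ref{def:separated}, use Euclidean distances and replace $q_{\mb{x}}$ by $\tilde{q}_{\mb{x}} = \min\{ q_{\mb{x}}, \frac{1}{2} \operatorname{dist}(\mb{x}, \partial M) \}$.

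\begin{corollary}
  With these changes, Theorem~\ref{thm:main} and Corollary~\ref{cor:gaussian} hold on $M$.
\end{corollary}

\begin{proof}
  The Dirichlet heat kernel is dominated by that of $\R^d$ \citep[Chapter~2]{davies}, so
  \begin{align*}
    \sum_{k=1}^\infty e^{-y \lambda_k} e_k(x)^2 \leq (4 \pi y)^{-d/2} \quad \text{ for all } \quad x \in M, \: y > 0.
  \end{align*}
  Integrating over $M$ with $y = 1/\lambda_j$ gives $j \lesssim \lambda_j^{d/2}$, and hence~\eqref{eq:weyl}.
  Integrating against $y^{s-1} e^{-\tau_0 y} \, \mathrm{d}y$ shows that $G_s(x,x)$ is bounded for $s > d/2$, so $H^s$ is again an RKHS with kernel $G_s$.
  The bump functions of the Appendix, with $\rho = \min\{\tilde{q}_{\mb{x}}, 1\}$, have compact support in $M$.
  They therefore lie in the domain of every power of the Dirichlet Laplacian and satisfy the same estimate.
\end{proof}

This contains Theorem~6.2 of \citet{kkm} and covers the range $d/2 < s_0 \leq d$, which that theorem excludes.

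\appendix

\section{Proofs for Section~\ref{sec:mle}}

\subsection{The Upper Bound on the Determinant Ratio}

Testing against bump functions is a standard device, which \citet{karvonen} and \citet{kkm} use to get the exact order of the conditional variances.
Here the exponent is irrelevant, so the chain rule suffices.

\begin{proof}[Proof of Proposition~\ref{prop:det}\ref{det:upper}]
  Fix an integer $N \geq t/2$, a smooth function $\phi$ with compact support in $(-1,1)$ and $\phi(0) = 1$, and a number $\rho_0 \in (0,1]$ smaller than the injectivity radius of $\M$.
  Then $d_\M^2$ is smooth near the compact set $\{ (x,y) : d_\M(x,y) \leq \rho_0 \}$.
  Put $\rho = \min\{ q_{\mb{x}}, \rho_0 \}$ and $f_i = \phi( \rho^{-2} d_\M(\cdot, x_i)^2 )$.
  The function $f_i$ is smooth, equals one at $x_i$ and vanishes at the other points of $\mb{x}$.
  Each differentiation costs at most a factor $C \rho^{-2}$, so uniformly in $i$,
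  \begin{align*}
    \lVert f_i \rVert_{H^t} \lesssim \lVert f_i \rVert_{H^{2N}} = \lVert (\tau_0 - \Delta)^N f_i \rVert_{L_2} \lesssim \rho^{-4N}.
  \end{align*}
  By~\eqref{eq:dual}, every $\mb{a} \in \R^n$ satisfies $a_i^2 = (\mb{a}^\top f_i(\mb{x}))^2 \lesssim \rho^{-8N} \mb{a}^\top G_t(\mb{x}) \mb{a}$.
  Summing over $i$ shows that the eigenvalues of $G_t(\mb{x})$ are at least $c \rho^{8N}/n$.
  The eigenvalues of $G_r(\mb{x})$ are at most its trace, which is $O(n)$ because $G_r$ is bounded.
  Since $\rho \geq c n^{-\kappa}$, we obtain $D_n(r,t) \leq n \log ( C n^2 \rho^{-8N} ) \lesssim n \log n$.
\end{proof}

\subsection{The Lower Tail of a Sum of Squares}

We split the squared length of a projection into diagonal and off-diagonal terms, as \citet{taovu} do for the distance from a random sign vector to a subspace.
Only the diagonal terms would need a fourth moment.
We truncate them, as \citet{kkm} truncate $\xi_k^2$ in the proof of their Proposition~4.2.

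\begin{proof}[Proof of Lemma~\ref{lem:smallball}]
  Put $p_{kl} = \sum_{j=1}^m b_{jk} b_{jl}$.
  Then $p_{kk} \geq 0$, and orthonormality gives $\sum_k p_{kk} = \sum_{k,l} p_{kl}^2 = m$.
  With $\eta_k = \min\{\xi_k^2, 1\}$,
  \begin{align*}
    \sum_{j=1}^m Z_j^2 = \sum_{k} p_{kk} \xi_k^2 + 2 \sum_{k < l} p_{kl} \xi_k \xi_l \geq \sum_{k} p_{kk} \eta_k + 2 \sum_{k < l} p_{kl} \xi_k \xi_l \eqqcolon T.
  \end{align*}
  The identity holds for finite sums and passes to the limit in $L_1(\P)$.
  Indeed, the diagonal series converges in $L_1(\P)$, while the series for $Z_j$ and the off-diagonal series converge in $L_2(\P)$, the products $\xi_k \xi_l$ with $k < l$ being orthonormal.
  Each such product is also uncorrelated with every $\eta_i$, because at least one of $k$ and $l$ differs from $i$.
  Hence
  \begin{align*}
    \E(T) = \gamma m \quad \text{ and } \quad \Var(T) \leq \sum_k p_{kk}^2 + 4 \sum_{k < l} p_{kl}^2 \leq 2m.
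  \end{align*}
  Chebyshev's inequality gives $\P(T \leq \gamma m/2) \leq 8/(\gamma^2 m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Chavel(1984)]{chavel}
Chavel, I., 1984. \emph{Eigenvalues in Riemannian Geometry}. Academic Press.

\bibitem[Chen et~al.(2021)]{chen}
Chen, Y., Owhadi, H., Stuart, A.M., 2021. Consistency of empirical Bayes and kernel flow for hierarchical parameter estimation. \emph{Mathematics of Computation} 90, 2527--2578.

\bibitem[Davies(1989)]{davies}
Davies, E.B., 1989. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press.

\bibitem[Fuselier and Wright(2012)]{fuselier}
Fuselier, E., Wright, G.B., 2012. Scattered data interpolation on embedded submanifolds with restricted positive definite kernels: Sobolev error estimates. \emph{SIAM Journal on Numerical Analysis} 50, 1753--1776.

\bibitem[Horn and Johnson(2013)]{horn}
Horn, R.A., Johnson, C.R., 2013. \emph{Matrix Analysis}, 2nd ed. Cambridge University Press.

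\bibitem[Karvonen(2023)]{karvonen}
Karvonen, T., 2023. Asymptotic bounds for smoothness parameter estimates in Gaussian process interpolation. \emph{SIAM/ASA Journal on Uncertainty Quantification} 11, 1225--1257.

\bibitem[Karvonen and Bachoc(2025)]{karvonenbachoc}
Karvonen, T., Bachoc, F., 2025. Scale estimation and rate-unbiasedness for Gaussian processes under smoothness misspecification. arXiv:2110.02810.

\bibitem[Korte-Stapff et~al.(2025)]{kkm}
Korte-Stapff, M., Karvonen, T., Moulines, \'E., 2025. Smoothness estimation for Whittle--Mat\'ern processes on closed Riemannian manifolds. \emph{Stochastic Processes and their Applications}. Statement numbers refer to arXiv:2401.00510, version dated 30 May 2025.

\bibitem[Lindgren et~al.(2011)]{lindgren}
Lindgren, F., Rue, H., Lindstr\"om, J., 2011. An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. \emph{Journal of the Royal Statistical Society, Series B} 73, 423--498.

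\bibitem[Loh(2015)]{loh2015}
Loh, W.-L., 2015. Estimating the smoothness of a Gaussian random field from irregularly spaced data via higher-order quadratic variations. \emph{Annals of Statistics} 43, 2766--2794.

\bibitem[Loh et~al.(2021)]{loh2021}
Loh, W.-L., Sun, S., Wen, J., 2021. On fixed-domain asymptotics, parameter estimation and isotropic Gaussian random fields with Mat\'ern covariance functions. \emph{Annals of Statistics} 49, 3127--3152.

\bibitem[Narcowich et~al.(2006)]{narcowich}
Narcowich, F.J., Ward, J.D., Wendland, H., 2006. Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions. \emph{Constructive Approximation} 24, 175--186.

\bibitem[Petit(2025)]{petit}
Petit, S.J., 2025. An asymptotic study of the joint maximum likelihood estimation of the regularity and the amplitude parameters of a periodized Mat\'ern model. \emph{Electronic Journal of Statistics} 19.

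\bibitem[Simas and Wallin(2026)]{simas}
Simas, A.B., Wallin, J., 2026. Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

\bibitem[Stein(1999)]{stein}
Stein, M.L., 1999. \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer.

\bibitem[Tao and Vu(2006)]{taovu}
Tao, T., Vu, V., 2006. On random $\pm 1$ matrices: singularity and determinant. \emph{Random Structures \& Algorithms} 28, 1--23.

\bibitem[Taylor(2011)]{taylor}
Taylor, M.E., 2011. \emph{Partial Differential Equations I: Basic Theory}, 2nd ed. Springer.

\bibitem[Wang and Loh(2011)]{wangloh}
Wang, D., Loh, W.-L., 2011. On fixed-domain asymptotics and covariance tapering in Gaussian random field models. \emph{Electronic Journal of Statistics} 5, 238--269.

\bibitem[Wenzel and Iske(2024)]{wenzel}
Wenzel, T., Iske, A., 2024. Spectral alignment of kernel matrices and applications. arXiv:2409.04263.

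\bibitem[Whittle(1963)]{whittle}
Whittle, P., 1963. Stochastic processes in several dimensions. \emph{Bulletin of the International Statistical Institute} 40, 974--994.

\end{thebibliography}

\end{document}
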